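\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,times}

\newcommand{\pr}{{\mathbb{P}}}
\newcommand{\ex}{{\mathbb{E}}}
\newcommand{\bx}{\bar{x}}
\newcommand{\Dm}{D_{\max}}

\newtheorem*{thm}{Theorem}
\newtheorem*{defs}{Definition}

\title{Sequential Frame Synchronization by Rows and Columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sync pattern of length $N$ is sent over a discrete memoryless channel at one
of $e^{\alpha N}$ equally likely times, and the receiver has to stop exactly
when the pattern ends. Chandar, Tchamkerten, and Wornell determined the
threshold on $\alpha$ below which this can be done reliably, and above which
even a non-sequential decoder fails with probability tending to one. We give a
short, self-contained proof of their theorem. The sync pattern is periodic,
with period about $\sqrt{N}$. The decoder writes its recent observations in a
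square array and applies one likelihood ratio test to each row and each column.
An array formed too early always has a row or a column of pure noise, so a
misaligned pattern is rejected by the same estimate as noise is. The proof
uses no shift register sequences, random coding, or types. Its only
probabilistic tools are the union bound and the Chernoff bound.
\end{abstract}

\begin{IEEEkeywords}
Frame synchronization, sequential detection, strong converse
\end{IEEEkeywords}

\section{Introduction}
\label{intro}

In one-shot frame synchronization, a variant of the problem studied by Massey
\cite{Ma}, a known pattern is sent once and the receiver must find it in a
stream of noise. Chandar, Tchamkerten, and Wornell \cite{CTW} required a
sequential receiver to do so exactly and with no delay. They showed that the
tolerable timing uncertainty is exponential in the length of the pattern, and
that the best exponent is the largest divergence between the output due to an
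input symbol and the noise. The same constant governs asynchronous
communication \cite{TCW}.

The delicate step is to keep the decoder from stopping slightly too early, when
its window holds a shifted copy of the pattern. In \cite{CTW} a maximal length
shift register sequence is embedded in an otherwise constant pattern, which is
thereby at linear Hamming distance from its shifts, and a typicality decoder is
analyzed by the method of types. Sundaram, Jalihal, and Ramaiyan \cite{SJR}
simplify the decoder by ignoring the positions where the pattern is idle, but
keep the shift register sequence and the types. Polyanskiy \cite{Po} and Li and
Tchamkerten \cite{LT} obtain exact location in the broader setting of
asynchronous communication by random coding. In \cite{LT}, for instance, the
decoder combines a test against noise with an information density test, and a
separate estimate deals with the sent codeword passing these tests at a wrong
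shift.

In this note we avoid the analysis of shifted copies altogether. We choose the
pattern and the decoder so that stopping early forces a set of \emph{pure
noise} samples to pass a likelihood ratio test. Hence the test is only ever
analyzed under two i.i.d.\ distributions. The pattern is written down in one
line for every length, and the one property we need from it is read off from
its period. The only parameter to choose is the threshold of the test.

Several ingredients are borrowed. The idea of repeating a most divergent symbol
and inserting a few idle symbols is from \cite{CTW}, and, as in \cite{SJR}, our
decoder skips the idle positions. That a run and an arithmetic progression,
each of about $\sqrt N$ positions, can expose every shift is a classical fact,
used for synchronization markers by Clague \cite{Cl} and Levenshtein \cite{Le}
(see also \cite{FT}). Rows and columns of a square play a similar role in grid
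quorum systems \cite{Mae}. For the converse we use the standard change of
measure argument \cite{Wo,VH}, a method applied to asynchronous channels in
\cite{Po}, and we claim no novelty for it. It replaces the block counting of
\cite{CTW} and covers all patterns at once. What is new, to our knowledge, is
the row-and-column decoder and the proof of achievability that it yields.

\section{Problem formulation and result}
\label{pform}

The model is that of \cite{CTW}. A discrete memoryless channel $Q(y|x)$ has
finite input and output alphabets $\mathcal X$ and $\mathcal Y$, and a
distinguished idle input $\star\in\mathcal X$. A sync pattern is a word
$s^N\in\mathcal X^N$, which may contain $\star$. Its starting time $\nu$ is
uniform on $\{1,\ldots,A\}$, where the asynchronism level $A$ is known to the
receiver. The channel input is $s_k$ at time $\nu+k-1$, for $1\le k\le N$, and
is $\star$ at all other times. Given $\nu$, the outputs $Y_1,Y_2,\ldots$ are
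independent, each drawn from $Q(\cdot|x)$ with $x$ the current input. We call
an output \emph{noise} if its input is $\star$, whether or not this $\star$
belongs to the pattern.

A sequential decoder is a (possibly randomized) stopping time $\tau$ of the
output sequence. It declares the starting time $\tau-N+1$, and so it errs when
$\tau\ne\nu+N-1$.

\begin{defs}
An exponent $\alpha\ge0$ is \emph{achievable} if there are patterns $s^N$ and
sequential decoders $\tau_N$, $N\ge1$, for which
$\pr(\tau_N\ne\nu+N-1)\to0$ when $A=e^{\alpha N}$.\footnote{Either rounding of
$e^{\alpha N}$ may be used, since the bounds \eqref{direct} and
\eqref{converse} below hold for every integer $A\geq1$. Logarithms are
natural.} The \emph{synchronization threshold} $\alpha(Q)$ is the supremum of
the achievable exponents.
\end{defs}

\noindent With $D$ denoting the Kullback-Leibler divergence, let
$$\Dm=\max_{x\in\mathcal X}D\big(Q(\cdot|x)\,\|\,Q(\cdot|\star)\big)
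\in[0,\infty]\;.$$

\begin{thm}[Chandar, Tchamkerten, and Wornell \cite{CTW}]
We have $\alpha(Q)=\Dm$. Moreover, if $\alpha>\Dm$, then for any choice of
patterns the error probability of every decoder that observes all of
$Y_1,\ldots,Y_{A+N-1}$, in particular of the maximum likelihood decoder, tends
to one as $N\to\infty$.
\end{thm}

The theorem asserts no rate of convergence. Below the threshold our scheme has
error probability $e^{-\Omega(\sqrt N)}$, whereas the scheme of \cite{CTW} has
exponentially small error probability; this is the price of the simpler
construction. Above the threshold we find, as in \cite{CTW}, that the
probability of success is exponentially small.

We prove achievability first and the converse second. Both use the Chernoff
bound in the following form. Fix finitely many laws on $[-\infty,\infty)$, each
with finite support and negative mean (possibly $-\infty$). Then there is $c>0$
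such that, whenever $Z_1,\ldots,Z_n$ are independent and each has one of these
laws,
\begin{equation}\label{chernoff}
\pr(Z_1+\cdots+Z_n\ge0)\le e^{-cn}\;.
\end{equation}
Indeed, for each of the laws, $g(\lambda)=\ex\, e^{\lambda Z}$ is less than one
for all small $\lambda>0$: if $Z$ is finite then $g(0)=1$ and $g'(0)=\ex Z<0$,
and otherwise $g(0^+)=\pr(Z>-\infty)<1$. Take one $\lambda$ that suits all the
laws and apply Markov's inequality to $e^{\lambda(Z_1+\cdots+Z_n)}$.

\begin{proof}[Proof of achievability]
The idea is to lay the pattern out as a square of identical symbols with one
idle symbol in front of each row. If the decoder looks a little too early, the
idle symbols slide into the square and fill a column. If it looks earlier
still, the noise that precedes the pattern fills the top row (see
Fig.~\ref{square}).

\begin{figure}
$$
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\begin{bmatrix}\bx&\bx&\bx\\ \bx&\bx&\bx\\ \bx&\bx&\bx\end{bmatrix}&
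\begin{bmatrix}\star&\bx&\bx\\ \star&\bx&\bx\\ \star&\bx&\bx\end{bmatrix}&
\begin{bmatrix}\star&\star&\bx\\ \bx&\star&\bx\\ \bx&\star&\bx\end{bmatrix}&
\begin{bmatrix}\star&\star&\star\\ \bx&\bx&\bx\\ \bx&\bx&\bx\end{bmatrix}\\[5ex]
d=0&d=1&d=2&d=4
\end{array}
$$
\caption{\label{square} The channel inputs behind the array $W_{\nu-d}$, for
$m=3$. For every $d\ge1$ some row or column consists entirely of $\star$'s.}
\end{figure}

The exponent $0$ is achievable, since then $A=1$. So let
$0<\alpha<\beta<\Dm$, and let $\bx$ attain the maximum that defines $\Dm$. For
$N\ge2$ let $m$ be the largest integer with $m(m+1)\le N$, so that
$m^2/N\to1$. The pattern consists of $m$ copies of the word
$$\star\,\underbrace{\bx\,\bx\,\cdots\,\bx}_{m\text{ times}}\;,$$
followed by as many $\star$'s as are needed to reach length $N$.

Say that a string $y^m\in\mathcal Y^m$ \emph{passes} if
\begin{equation}\label{test}
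\prod_{k=1}^mQ(y_k|\bx)>e^{\beta m}\prod_{k=1}^mQ(y_k|\star)\;.
\end{equation}
Summing \eqref{test} over the strings that pass shows that $m$ noise samples
pass with probability at most $e^{-\beta m}$. On the other hand, $m$ outputs
due to $\bx$ fail with probability at most $e^{-cm}$, with $c>0$ independent of
$m$. This is \eqref{chernoff} for the variables
$Z_k=\beta+\ln\big(Q(Y_k|\star)/Q(Y_k|\bx)\big)$, whose mean is $\beta-\Dm<0$.

For each candidate starting time $t\in\{1,\ldots,A\}$, the decoder forms the
$m\times m$ array
$$W_t(i,j)=Y_{t+i(m+1)+j}\;,\qquad 0\le i\le m-1,\quad 1\le j\le m\;.$$
Its entries are distinct samples, all available by time $t+N-1$, because
$i(m+1)+j\le m(m+1)-1\le N-1$. The array is \emph{accepted} if all its rows and
all its columns pass. The decoder stops at time $t+N-1$ for the first $t$ such
that $W_t$ is accepted (and at time $A+N-1$ if there is none).

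Condition on $\nu$. The decoder is correct if it accepts $W_\nu$ and rejects
$W_{\nu-d}$ for all $1\le d<\nu$. Entry $(i,j)$ of $W_{\nu-d}$ is the output at
time
$$\nu+i(m+1)+(j-d)\;,$$
and the output at time $\nu+k$ is noise whenever $k$ is negative or a multiple
of $m+1$. There are three cases.
\begin{itemize}
\item If $d=0$, every entry is due to $\bx$. The array has $2m$ rows and
columns in all, so it is rejected with probability at most $2me^{-cm}$.
\item If $1\le d<N$, then column $j=d$ is noise when $d\le m$, and row $i=0$ is
noise when $d>m$. Either way, the array is accepted with probability at most
$e^{-\beta m}$.
\item If $d\ge N$, every entry precedes time $\nu$ and is noise. The $m$ rows
are independent, so the array is accepted with probability at most
$e^{-\beta m^2}$.
\end{itemize}
By the union bound,
\begin{equation}\label{direct}
\pr(\tau\ne\nu+N-1)\le 2m\,e^{-cm}+N\,e^{-\beta m}+A\,e^{-\beta m^2}\;.
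\end{equation}
Since $m^2/N\to1$ and $A=e^{\alpha N}$ with $\alpha<\beta$, all three terms
tend to zero. Hence $\alpha(Q)\ge\Dm$, also when $\Dm=\infty$.
\end{proof}

\begin{proof}[Proof of the converse]
There is nothing to prove if $\Dm=\infty$, so let $\Dm<\beta<\alpha$ and fix
any pattern $s^N$. Let $P_t$ be the law of $Y=(Y_1,\ldots,Y_{A+N-1})$ given
$\nu=t$, and let $P_\star$ be its law when every input is $\star$. For an
arbitrary decoder, let $\phi_t(y)$ be the probability that it declares $t$ when
$Y=y$, so that $\sum_{t=1}^A\phi_t(y)\le1$. This covers maximum likelihood
decoding with any rule for ties. It also covers sequential decoders, which can
declare $t\le A$ only by stopping at time $t+N-1\le A+N-1$.

Let $B_t=\{y:P_t(y)>e^{\beta N}P_\star(y)\}$. Under $P_t$ we have
$$\ln\frac{P_t(Y)}{P_\star(Y)}-\beta N
=\sum_{k=1}^N\left(\ln\frac{Q(Y_{t+k-1}|s_k)}{Q(Y_{t+k-1}|\star)}-\beta\right).$$
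The summands are independent, and they are almost surely finite because
$\Dm<\infty$. The $k$th has a law that depends only on the symbol $s_k$, with
mean at most $\Dm-\beta<0$. By \eqref{chernoff}, $P_t(B_t)\le e^{-c'N}$, where
$c'>0$ depends only on $Q$ and $\beta$. Splitting according to whether
$y\in B_t$, we get
\begin{align}
\pr(\text{correct})&=\frac1A\sum_{t=1}^A\sum_y\phi_t(y)P_t(y)\nonumber\\
&\le\frac1A\sum_{t=1}^A\Big(P_t(B_t)
+e^{\beta N}\sum_y\phi_t(y)P_\star(y)\Big)
\le e^{-c'N}+\frac{e^{\beta N}}{A}\;.\label{converse}
\end{align}
Since $A=e^{\alpha N}$ with $\alpha>\beta$, this tends to zero, uniformly over
patterns and decoders. This proves the second assertion of the theorem, and
with it $\alpha(Q)\le\Dm$.
\end{proof}

\end{document}
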